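\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Interior-Point Regenerating Codes with a Variable Number of Helpers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sasidharan and Kumar used layering to construct exact-repair regenerating codes that beat space-sharing and, for $k=d=n-1$, reach an interior point of the cut-set tradeoff. Cascade codes later extended this to every fixed number $d$ of helper nodes. In this paper, $d$ is chosen at the time of repair. For all $k\le D\le n-1$, we construct explicit codes that achieve the whole optimal linear tradeoff for $D$ helpers and can also be repaired from any $d$ helpers, $k\le d\le D$, with per-helper download $\beta_d=\frac{D-k+1}{d-k+1}\beta_D$. No linear code that is optimal for $D$ helpers has a smaller $\beta_d$ for any $d$. The same holds for nonlinear codes on the first segment and the last two segments of the tradeoff, and hence everywhere when $k\le4$. We also determine, without assuming linearity, when one exact-repair code can meet the cut-set bound for all these $d$ at once. With $r=D-k+1\ge2$, file size $K$ and node size $\alpha$, this is possible if and only if $K/\alpha\ge k-1/(1+r+\dots+r^{k-1})$.
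\end{abstract}

\section{Introduction}

\subsection{Regenerating Codes}

A uniformly distributed file of entropy $K>0$ is stored on $n$ nodes. Node $j$ holds a function $W_j$ of the file with $H(W_j)\le\alpha$, and any $k\ge2$ nodes determine the file. An exact-repair regenerating code rebuilds a lost node from any $d$ other nodes, called helpers. Normally $d$ is fixed when the code is designed. More helpers mean less traffic, but the number of nodes that can be reached after a failure is not known in advance. We therefore let $d$ vary.

\begin{defn}
Let $k\le D\le n-1$. An $(n,k,D)$ \emph{adaptive code} with parameters $(K,\alpha,\beta_k,\dots,\beta_D)$ is a code as above with the following property. For every $k\le d\le D$, every node $f$ and every set of $d$ other nodes, $W_f$ is determined by $d$ messages, one computed from the content of each of these nodes and each of entropy at most $\beta_d$. The messages may depend on the helper set.
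\end{defn}

The code is \emph{linear} if the file, the node contents and the messages are vectors of lengths $K$, $\alpha$ and $\beta_d$ over a finite field and all maps are linear. A tuple of parameters is \emph{achievable} if it is a limit of positive multiples of parameters of codes.

\subsection{The Storage-Repair-Bandwidth Tradeoff}

The cut-set bound of \cite{Dim} states that, for each $d$,
\begin{equation}\label{eq:cut}
K\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta_d\}.
\end{equation}
The ends of the resulting curve are the minimum-storage (MSR) and minimum-bandwidth (MBR) points. Most points between them cannot be attained under exact repair \cite{Shah,Tian433}.

To describe the best known exact-repair curve, define $a_w(r)$ and $b_w(r)$ for $r\ge1$ by
\begin{equation}\label{eq:gf}
\sum_{w\ge0}a_w(r)x^w=\frac{(1+x)^k}{1-(r-1)x},\qquad
\sum_{w\ge0}b_w(r)x^w=\frac{x(1+x)^{k-1}}{1-(r-1)x}.
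\end{equation}
Comparing coefficients gives
\begin{equation}\label{eq:id}
a_w(r)-rb_w(r)=\binom{k-1}{w},\qquad a_{w+1}(r)=(r-1)a_w(r)+\binom{k}{w+1}.
\end{equation}
From now on,
\[
r=D-k+1,\qquad a_w=a_w(r),\qquad b_w=b_w(r),\qquad K_w=ka_w-\binom{k}{w+1}.
\]
For $1\le w\le k$, we call $(K,\alpha,\beta_D)=(K_w,a_w,b_w)$ \emph{corner} $w$. Corner $1$ is the MBR point, corner $k$ is the MSR point, and $K_w/a_w$ increases with $w$. A pair $(K,\alpha)$ lies on \emph{segment} $w$, where $2\le w\le k$, if it equals $x(K_{w-1},a_{w-1})+y(K_w,a_w)$ with $x,y\ge0$. We then write $\beta^*=xb_{w-1}+yb_w$.

\subsection{Existing Coding Schemes with Exact Repair}

The canonical layered codes of Sasidharan and Kumar \cite{SK} (see also \cite{Layered}) beat space-sharing for $d=k$ and $n<2k-1$. For $k=d=n-1$, one of them meets \eqref{eq:cut} at the interior point $K/\alpha=k-1/k$. The cascade codes of Elyasi and Mohajer \cite{EM} and the moulin codes of Duursma, Li and Wang \cite{DLW} achieve all $k$ corners for every $n$, $k$ and fixed number $D$ of helpers. The value $\beta^*$ has recently been proved optimal for $D=k$ \cite{Tian26}, for $k=4$ \cite{K4}, and for all linear codes \cite{Lin}.

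Less is known when $d$ varies. Aggarwal, Tian, Vaishampayan and Chen \cite{Agg} treated functional repair, where the replacement node may differ from the lost one. In that model, \eqref{eq:cut} can be met for $D$ and smaller values of $d$ at once precisely when $K/\alpha\ge k-1/(1+r)$. Under exact repair, adaptive codes are known at the MSR point \cite{YB} and at the MBR point \cite{MKM}. We know of no earlier construction designed for a range of $d$ at interior points.

\subsection{Results}

The first result is that adaptivity costs nothing when all $D$ helpers are present.

\begin{thm}\label{thm:code}
Let $2\le k\le D\le n-1$ and $1\le w\le k$. Over every finite field of characteristic $2$ with at least $(n+1)r$ elements, there is an explicit linear $(n,k,D)$ adaptive code with
\[
K=NK_w,\qquad \alpha=Na_w,\qquad \beta_d=\frac{D-k+1}{d-k+1}\,Nb_w\quad(k\le d\le D),
\]
where $N=\mathrm{lcm}(1,\dots,r)^n$.
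\end{thm}

By space-sharing, $\beta_d=r\beta^*/(d-k+1)$ is achievable for all $d$ simultaneously on every segment. The second result is a matching converse.

\begin{thm}\label{thm:conv}
Let $(K,\alpha,\beta_k,\dots,\beta_D)$ be achievable, with $(K,\alpha)$ on segment $w$. Suppose that it is achievable by linear codes, or that $w\in\{2,k-1,k\}$. Then $\beta_D\ge\beta^*$. If $\beta_D=\beta^*$, then $\beta_d\ge r\beta^*/(d-k+1)$ for every $k\le d\le D$.
\end{thm}

The third result answers the question of \cite{Agg} for exact repair. It covers nonlinear codes for all parameters.

\begin{thm}\label{thm:cut}
Let $2\le k<D\le n-1$. There is an achievable tuple with given $K$ and $\alpha$ and with equality in \eqref{eq:cut} for every $k\le d\le D$ if and only if
\begin{equation}\label{eq:range}
k-\frac{1}{1+r+\dots+r^{k-1}}\ \le\ \frac K\alpha\ \le\ k .
\end{equation}
The condition is necessary even if equality is required only for $D$ and one smaller value of $d$.
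\end{thm}

Putting $r=1$ in the left side of \eqref{eq:range} gives the interior point of \cite{SK}.

Two questions are left unsettled. We do not prove Theorem~\ref{thm:conv} for nonlinear codes on the segments $3\le w\le k-2$. We also do not determine how far $\beta_d$ can be lowered by accepting $\beta_D>\beta^*$.

\subsection{Performance of Codes}

For $k=4$, $D=6$ and any $n\ge7$, the parameters in Theorem~\ref{thm:code}, divided by $N$, are as follows.
\[
\begin{array}{c|cc|ccc}
w&K&\alpha&\beta_6&\beta_5&\beta_4\\ \hline
1&18&6&1&3/2&3\\
2&68&18&5&15/2&15\\
3&159&40&13&39/2&39\\
4&324&81&27&81/2&81
\end{array}
\]
The third row is an interior point that meets \eqref{eq:cut} for $d=4$, $5$ and $6$. For comparison with the second row, space-share an adaptive MSR code with an adaptive MBR code having $(K,\alpha,\beta_d)\propto(10,4,4/d)$. At $(K,\alpha)=(68,18)$ this gives $(\beta_6,\beta_5,\beta_4)=(50/9,\,41/5,\,16)$, which is worse in every coordinate.

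\section{Construction of the Base Code}

The adaptive code is a stack of base codes, each defined by one equation in a graded algebra. Throughout, $\F$ is the field in Theorem~\ref{thm:code}, its elements are called points, and $\pi_E(z)=\prod_{\lambda\in E}(z-\lambda)$ for $E\subseteq\F$. A subscript on a graded space denotes a homogeneous part.

\subsection{The Algebra}

For $\gamma\ge1$, let $\cA=\cA^{(\gamma)}$ be the associative unital $\F$-algebra with generators $e_0,\dots,e_{\gamma+k-1}$ of degree one and the following relations.
\begin{itemize}
\item All coefficients of $p(z)^2$ are zero, where $p(z)=\sum_te_tz^t$ and $z$ is a central indeterminate.
\item The $k-1$ generators $e_t$ with $t>\gamma$ are central and have square zero.
\end{itemize}
Let $\Lambda$ be the subalgebra generated by these central generators, and put $e=e_\gamma$. The Appendix shows that $e^2=0$ and
\begin{equation}\label{eq:hilb}
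\sum_{t\ge0}(\dim\cA_t)\,x^t=\frac{(1+x)^{k+1}}{1-(\gamma-1)x}.
\end{equation}

For a set $\Gamma$ of points, let $\cN^\Gamma$ be the subalgebra generated by $\Lambda$ and the $p(\lambda)$, $\lambda\in\Gamma$, and let $\cS^\Gamma=\cN^\Gamma+e\cN^\Gamma$. The algebra $\cN^\Gamma$ is spanned by the \emph{$\Gamma$-monomials}
\[
p(\lambda_1)\cdots p(\lambda_t)\,\omega,\qquad t\ge0,\quad\lambda_i\in\Gamma,\quad\lambda_i\ne\lambda_{i+1},
\]
where $\omega$ is a squarefree monomial in the $k-1$ central generators. If $|\Gamma|=s$, the $\Gamma$-monomials have generating function $\bigl(1+\frac{sx}{1-(s-1)x}\bigr)(1+x)^{k-1}$. Thus $a_w(s)$ of them have degree $w$.

\begin{lem}\label{lem:basis}
Let $E$ be any set of $\gamma$ points. The coefficients of $p(z)-\pi_E(z)e$ lie in $\cN^E_1$. The $E$-monomials form a basis of $\cN^E$, and
\[
\cA=\cN^E\oplus e\cN^E=\cN^E\oplus\cN^Ee .
\]
\end{lem}
\begin{proof}
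Modulo $\Lambda_1$, the polynomial $p(z)-\pi_E(z)e$ has degree less than $\gamma$. Its value at $\lambda\in E$ is $p(\lambda)$, so interpolation gives the first claim. In particular, $e$ and $\cN^E$ generate $\cA$.

Differentiating $p(z)^2=0$ gives $p'(\lambda)p(\lambda)+p(\lambda)p'(\lambda)=0$. For $\lambda\in E$ we have $p'(\lambda)\in\pi_E'(\lambda)e+\cN^E$ and $\pi_E'(\lambda)\ne0$. So the commutator of $e$ with $p(\lambda)$ lies in $\cN^E$, and hence so does its commutator with every element of $\cN^E$. Since $e^2=0$, the space $\cN^E+e\cN^E=\cN^E+\cN^Ee$ is a subalgebra, and it equals $\cA$.

Thus $\{m,em\}$ and $\{m,me\}$ both span $\cA$ as $m$ runs over the $E$-monomials. Each family has generating function \eqref{eq:hilb}, so each is a basis.
\end{proof}

\begin{cor}\label{cor:basis}
Let $|E|=\gamma$, and let $\Gamma\subseteq E$ have size $s\ge1$.
\begin{enumerate}[(a)]
\item The sum of the spaces $p(\lambda)\cA$, $\lambda\in E$, is direct.
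\item If $\lambda\notin E$, then $\dim p(\lambda)\cN^\Gamma_w=a_w(s)$ and $p(\lambda)\cN^E=p(\lambda)\cA$.
\item $\cA_1\cN^\Gamma\subseteq\cS^\Gamma+\sum_{\mu\in E\setminus\Gamma}p(\mu)\cN^\Gamma$, and $\dim\cS^\Gamma_{w+1}=sa_w(s)+\binom k{w+1}$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) The space $p(\lambda)\cA$ is spanned by the basis elements $m$ and $me$ in which $m$ begins with $p(\lambda)$.

(b) We have $p(\lambda)\in\pi_E(\lambda)e+\cN^E$ with $\pi_E(\lambda)\neq0$. So left multiplication by $p(\lambda)$ is injective on $\cN^E$, and $\cA=\cN^E+p(\lambda)\cN^E$. Now use $p(\lambda)^2=0$.

(c) The inclusion follows from $\cA_1=\F e+\cN^E_1$. The dimension is $a_{w+1}(s)+a_w(s)$, and \eqref{eq:id} applies.
\end{proof}

\subsection{Two Maps Used in Repair}

The first map below removes the nodes that do not help. The second is a square-zero operator, used much as the coboundary operator is used in \cite{DLW}.

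\begin{lem}\label{lem:maps}
Let $1\le s\le\gamma$ and $d=k+s-1$. Let $M$, $\Gamma$ and $P$ be disjoint sets of points of sizes $\gamma-s$, $s$ and $d$. Use bars for objects belonging to $\bar\cA=\cA^{(s)}$.
\begin{enumerate}[(a)]
\item There is a graded homomorphism $\theta:\cA\to\bar\cA$ with $\theta p(z)=\pi_M(z)\bar p(z)$. It is injective on $\cS^\Gamma$.
\item There is a derivation $\partial$ of $\bar\cA$ with $\partial\bar p(z)=\pi_P(z)$. On $\bar p(\lambda)\bar\cA_w$, it is injective if $\lambda\notin P$ and has rank $b_w(s)$ if $\lambda\in P$.
\end{enumerate}
\end{lem}
\begin{proof}
Both maps are defined on generators by comparing coefficients of $z$.

(a) For $i\ge0$, the image of $e_{\gamma+i}$ is $\bar e_{s+i}$ plus a combination of later generators. For $i\ge1$ this is central with square zero. Also $(\pi_M\bar p)^2=0$. So $\theta$ respects the relations. Moreover $\theta\Lambda=\bar\Lambda$, $\theta e\in\bar e+\bar\Lambda$, and $\theta p(\lambda)$ is a nonzero multiple of $\bar p(\lambda)$ for $\lambda\in\Gamma$. By Lemma~\ref{lem:basis} for $\bar\cA$, the map $\theta$ sends $\cS^\Gamma$ onto $\bar\cA$. These two spaces have the same dimension in each degree.

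(b) Define $\partial$ on the free algebra. It sends generators to scalars. In characteristic $2$ it therefore annihilates $x^2$ and $xy+yx$ for all $x,y$ of degree one. Every defining relation is a sum of such terms, so $\partial$ descends to $\bar\cA$. Also $\partial^2$ is a derivation that vanishes on generators, so $\partial^2=0$.

Write $Y_w=\bar p(\lambda)\bar\cA_w$. For $y\in Y_w$,
\[
0=\partial(\bar p(\lambda)y)=\pi_P(\lambda)y+\bar p(\lambda)\partial y ,
\]
which gives injectivity when $\lambda\notin P$.

If $\lambda\in P$, then $\partial Y_w\subseteq Y_{w-1}$, where $Y_{-1}=0$. This complex is exact: $\partial\bar e_d=1$, so $\partial y=0$ implies $y=\partial(y\bar e_d)$. By Corollary~\ref{cor:basis}(b) for $\bar\cA$, we have $\dim Y_w=a_w(s)$. The ranks $\kappa_w$ of $\partial$ on $Y_w$ therefore satisfy $\kappa_0=0$ and $\kappa_w+\kappa_{w+1}=a_w(s)$. By \eqref{eq:gf}, $\kappa_w=b_w(s)$.
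\end{proof}

\subsection{The Base Code and Its Parameters}

Take $\gamma=n-k$, so that $r\le\gamma$. Fix a set $\Gamma_0$ of $r$ points, and put $X(\lambda)=p(\lambda)\cN_w^{\Gamma_0}$. For distinct points $\lambda_1,\dots,\lambda_n$ outside $\Gamma_0$, the \emph{base code} is
\begin{equation}\label{eq:base}
\{(x_1,\dots,x_n):\ x_j\in X(\lambda_j),\ \ x_1+\dots+x_n=0\}.
\end{equation}
Node $j$ stores $x_j$.

\subsubsection{Parameter $\alpha$}
Extend $\Gamma_0$ to a set $E$ of $\gamma$ points that avoids $\lambda_j$. Corollary~\ref{cor:basis}(b) gives $\dim X(\lambda_j)=a_w$.

\subsubsection{Parameter $K$}
By Corollary~\ref{cor:basis}(c), the sum of all the $X(\lambda_j)$ has dimension at most $ra_w+\binom k{w+1}+(\gamma-r)a_w$. The code therefore has dimension at least $(n-\gamma)a_w-\binom k{w+1}=K_w$. We use it to store $K_w$ symbols.

\subsubsection{Parameter $k$}
A codeword that vanishes on $k$ nodes is a relation among $\gamma$ of the spaces $p(\lambda_j)\cA$. It is zero by Corollary~\ref{cor:basis}(a). So any $k$ nodes determine the codeword.

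\section{Construction of the $(n,k,D)$ Adaptive Code}

\subsection{Stacking the Base Codes}

We vary the point of each node independently across the layers of a stack, and let helpers add up layers. This device is due to Ye and Barg \cite{YB}, who applied it to Reed--Solomon codes.

Choose $nr$ distinct points $\lambda_{j,t}$ outside $\Gamma_0$, where $1\le j\le n$ and $0\le t<r$. Let $L=\mathrm{lcm}(1,\dots,r)$. The stack has one layer for each $(i_1,\dots,i_n)\in\{0,\dots,L-1\}^n$. That layer is a base code, carrying its own data, in which node $j$ has the point $\lambda_{j,\,i_j\bmod r}$. With $N=L^n$ we obtain $K=NK_w$ and $\alpha=Na_w$, and any $k$ nodes recover the file.

\subsection{Parameters $d,\beta_d$}

Let node $f$ fail, choose any $d$ helpers with $k\le d\le D$, and put $s=d-k+1$. The other $\gamma-s$ nodes are idle.

Split the layers into groups of $s$. Within a group, the indices $i_j$ with $j\neq f$ are fixed, and $i_f$ runs through $s$ consecutive integers. Each group is repaired separately. In one group, the helpers have a fixed set $P$ of points and the idle nodes have a fixed set $M$. The failed node takes $s$ distinct points, which form a set $T$. Write $x_j^\tau$ for the content of node $j$ in the layer where $f$ has the point $\tau\in T$.

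Choose $\Gamma\subseteq\Gamma_0$ of size $s$, take $\theta$ and $\partial$ from Lemma~\ref{lem:maps}, and set
\[
\cQ=\cS^\Gamma+\sum_{\mu\in M}p(\mu)\cA .
\]
Helper $j$ sends
\begin{equation}\label{eq:msg}
\partial\theta x_j^\tau\quad(\tau\in T)\qquad\text{and}\qquad\sum_{\tau\in T}x_j^\tau\ \bmod\cQ .
\end{equation}

\begin{lem}\label{lem:repair}
The messages \eqref{eq:msg} take at most $rb_w$ symbols per helper, and they determine $x_f^\tau$ for all $\tau\in T$.
\end{lem}
\begin{proof}
Let helper $j$ have the point $\lambda$. Since $\theta x_j^\tau\in\bar p(\lambda)\bar\cA_w$, each of its first $s$ messages takes at most $b_w(s)$ symbols. Apply Corollary~\ref{cor:basis}(b),(c) with $E=M\cup\Gamma$. The space $p(\lambda)\cN_w^\Gamma$ has dimension $a_w(s)$ and lies in $X(\lambda)\cap\cQ$. So the last message takes at most $a_w-a_w(s)$ symbols. By \eqref{eq:id}, the total is at most
\[
sb_w(s)+a_w-a_w(s)=a_w-\binom{k-1}w=rb_w .
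\]

By linearity, it remains to show that if all messages are zero, then every $x_f^\tau$ is zero. The map $\theta$ annihilates $p(\mu)\cA$ for $\mu\in M$, and with it the contents of the idle nodes. Applying $\partial\theta$ to the equation in \eqref{eq:base} therefore gives $\partial\theta x_f^\tau=0$. Since $\tau\notin P$, Lemma~\ref{lem:maps}(b) gives $\theta x_f^\tau=0$.

Now add the $s$ equations of the group. The contributions of the helpers and of the idle nodes lie in $\cQ$. Hence
\[
\sum_{\tau\in T}x_f^\tau=\sigma+\sum_{\mu\in M}y_\mu,\qquad\sigma\in\cS^\Gamma,\quad y_\mu\in p(\mu)\cA .
\]
Applying $\theta$ gives $\theta\sigma=0$, so $\sigma=0$ by Lemma~\ref{lem:maps}(a). What remains is a relation among the spaces $p(\lambda)\cA$ for the $\gamma$ distinct points of $T\cup M$. All its terms vanish by Corollary~\ref{cor:basis}(a).
\end{proof}

There are $N/s$ groups, so each helper sends at most $Nrb_w/s$ symbols. This proves Theorem~\ref{thm:code}.

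\subsection{Some Remarks on the Construction}

\begin{note}
For $k=D=n-1$, the algebra $\cA$ is commutative and has as a basis the squarefree monomials in $p(\lambda_1),\dots,p(\lambda_n)$. Equation \eqref{eq:base} then places one parity check on each set of $w+1$ nodes. Up to repetition of layers, this is the canonical code of \cite{SK} with $\gamma=1$.
\end{note}

\begin{note}
Any linear code designed for $D$ helpers can compute the message of a missing helper from $k$ other nodes, at a total extra cost of $k\beta_D$ per missing helper. So the values of $\beta_d$ for $d=k$ and $d=D$ alone follow from \cite{EM}. The new part of Theorem~\ref{thm:code} is the range $k<d<D$, where the extra cost per missing helper falls to $\frac{d}{d-k+1}\beta_D$. As in \cite{YB}, the number of layers is exponential in $n$.
\end{note}

\section{On the Optimality of the Adaptive Code}

Restrict an adaptive code to any $D+1=k+r$ of its nodes. Write $\beta=\beta_D$, and let $S_{ji}$ be the message from $j$ to $i$ when the other $D$ nodes repair $i$. Sets used as subscripts denote tuples, and $[j]=\{1,\dots,j\}$. Define the following linear forms in $(K,\alpha,\beta)$:
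\[
\eta=\alpha-r\beta,\qquad\rho=k\alpha-K,\qquad u_t=k\eta-t\rho .
\]
At corner $c$ their values are
\begin{equation}\label{eq:corner}
\eta=\binom{k-1}{c},\qquad\rho=\binom k{c+1},\qquad u_t=(c+1-t)\binom k{c+1}.
\end{equation}

For $|J|=k-1$ and $j\notin J$, put $\epsilon(j,J)=r\beta-H(W_j\mid W_J)$. Let $\epsilon$ be the average over all such pairs. Repairing $j$ from $d$ helpers that include $J$ shows that $H(W_j\mid W_J)\le(d-k+1)\beta_d$. Using this for both $d$ and $D$ gives
\begin{equation}\label{eq:eps}
\epsilon(j,J)\ge\max\{0,\ r\beta-(d-k+1)\beta_d\}.
\end{equation}

Call a linear form $\ell(K,\alpha,\beta)$ a \emph{certificate} for segment $w$ and a class of codes if
\begin{itemize}
\item $\ell$ vanishes at corners $w-1$ and $w$,
\item its coefficient of $\beta$ is positive, and
\item $\ell\ge\epsilon$ for every code in the class.
\end{itemize}
A certificate is at least the right side of \eqref{eq:eps}, and this inequality passes to limits. On segment $w$ it is a positive multiple of $\beta-\beta^*$. So Theorem~\ref{thm:conv} follows once we have certificates, and Lemmas~\ref{lem:lin}, \ref{lem:top} and \ref{lem:two} supply them.

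\subsection{Linear Codes}

Without the term $\epsilon$, the bound in this subsection is the converse of \cite{Lin}, and we claim no novelty for that part. We have not been able to compare the two proofs, which may overlap. The term $\epsilon$ is what links different values of $d$.

Let $(V_i)_{i\in J}$ be subspaces of a finite-dimensional vector space, and let $(\xi_i)_{i\in J}$ be distinct scalars. Define
\[
\mathcal U_t=\Bigl\{(v_i)\in\bigoplus_{i\in J}V_i:\ \sum_i\xi_i^mv_i=0\ \text{ for }0\le m<t\Bigr\},\qquad\nu_t(J)=\dim\mathcal U_t .
\]

\begin{lem}\label{lem:nu}
For all $t\ge0$ the following hold.
\begin{enumerate}[(a)]
\item If $\xi$ differs from every $\xi_i$, the map $(v_i)\mapsto\sum_iv_i/(\xi_i-\xi)$ on $\mathcal U_t$ has rank $\nu_t(J)-\nu_{t+1}(J)$.
\item $\sum_{i\in J}\bigl(\nu_t(J)-\nu_t(J\setminus i)\bigr)\ge(t+1)\nu_t(J)-t\nu_{t+1}(J)$.
\end{enumerate}
\end{lem}
\begin{proof}
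(a) The substitution $v_i\mapsto v_i/(\xi_i-\xi)$ identifies the kernel with $\mathcal U_{t+1}$.

(b) The difference $\nu_m-\nu_{m+1}$ is the dimension of $\{\sum_i\xi_i^mv_i:v\in\mathcal U_m\}$. These spaces decrease with $m$, because $(v_i)\in\mathcal U_{m+1}$ implies $(\xi_iv_i)\in\mathcal U_m$. Hence $\nu_0\ge\nu_t+t(\nu_t-\nu_{t+1})$ for every family of subspaces. Apply this after replacing each $V_i$ by the $i$th projection of $\mathcal U_t$. The spaces $\mathcal U_t$ and $\mathcal U_{t+1}$ are unchanged, and $\nu_0$ becomes the left side of (b).
\end{proof}

\begin{lem}\label{lem:lin}
Every segment $2\le w\le k-1$ has a certificate for linear codes.
\end{lem}
\begin{proof}
Extend the field if necessary, and give the nodes distinct scalars $\xi_i$. The repair equations of node $i$ span an $\alpha$-dimensional space $R_i$ of dual codewords. The projection $\mathrm{pr}_i$ onto the coordinates of node $i$ is injective on $R_i$. For $j\ne i$, the space $\mathrm{pr}_jR_i$ has dimension at most $\beta$. Enlarge it to a space $V_{ji}$ of dimension exactly $\beta$, in a larger ambient space if necessary.

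Let $\nu_t(j,J)$ refer to the family $(V_{ji})_{i\in J}$. Let $\phi_t(m)$ be its average over all $j$ and all $m$-sets $J\not\ni j$. Put
\[
A_t=\sum_{m=0}^{k-1}\phi_t(m),\qquad B_t=\phi_t(k),\qquad\text{so that }A_0=\binom k2\beta .
\]
We claim that
\begin{align}
A_t-A_{t+1}&\ge u_{t+1}+rB_{t+1},\label{eq:L1}\\
(k-t-1)B_t&\ge2A_t+t\bigl(u_{t+1}+(r-1)B_{t+1}\bigr),\label{eq:L2}\\
A_t&\ge u_{t+1}+\epsilon.\label{eq:L3}
\end{align}

\emph{Proof of \eqref{eq:L1}.} Number the nodes in any order. Let $\mathcal U$ be the space $\mathcal U_{t+1}$ of the family $(R_i)_{i\in[k]}$. Start with the $k\alpha$-dimensional space of all tuples $(y_i)\in\bigoplus_{i\le k}R_i$. For each $j>k$, requiring the $t+1$ sums $\sum_i\xi_i^my_i$ to vanish on node $j$ imposes at most $k\beta-\nu_{t+1}(j,[k])$ conditions. After that, each sum is a dual codeword supported on $[k]$. These form a space of dimension $\rho$. Hence
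\[
\dim\mathcal U\ge u_{t+1}+\sum_{j>k}\nu_{t+1}(j,[k]).
\]
Next take $(y_i)\in\mathcal U$ with $y_i=0$ for all $i>j$. The vectors $v_i=(\xi_i-\xi_j)\,\mathrm{pr}_jy_i\in V_{ji}$, $i<j$, satisfy
\[
\sum_{i<j}\xi_i^mv_i=0\quad(m<t),\qquad\mathrm{pr}_jy_j=-\sum_{i<j}\frac{v_i}{\xi_i-\xi_j}.
\]
By Lemma~\ref{lem:nu}(a), the possible $y_j$ form a space of dimension at most $\nu_t(j,[j-1])-\nu_{t+1}(j,[j-1])$. The sum of these numbers over $j\le k$ is therefore at least $\dim\mathcal U$. Averaging over all orders gives \eqref{eq:L1}.

\emph{Proof of \eqref{eq:L2}.} Averaging Lemma~\ref{lem:nu}(b) gives
\[
m\bigl(\phi_t(m)-\phi_t(m-1)\bigr)\ge(t+1)\phi_t(m)-t\phi_{t+1}(m).
\]
The left sides for $1\le m\le k$ add up to $kB_t-A_t$. Summing therefore gives
\begin{equation}\label{eq:L4}
(k-t-1)B_t\ge2A_t+t(A_t-A_{t+1}-B_{t+1}).
\end{equation}
Now substitute \eqref{eq:L1}.

\emph{Proof of \eqref{eq:L3}.} Let $Z_j$ be the image under $\mathrm{pr}_j$ of the dual codewords supported on $[j]$. Then $\sum_{j\le k}\dim Z_j=\rho$ and $\dim Z_k=\eta+\epsilon(k,[k-1])$. For $i<k$, the words of $R_i$ supported on $[k]$ form a space of dimension at least $\eta$. Filtering it by the last node in the support gives
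\[
\eta\le\dim Z_i+\sum_{j=i+1}^k\dim(V_{ji}\cap Z_j).
\]
Counting unknowns and equations inside $Z_j$ gives
\[
\nu_t(j,[j-1])\ge\sum_{i<j}\dim(V_{ji}\cap Z_j)-t\dim Z_j .
\]
Together these yield $\sum_{j\le k}\nu_t(j,[j-1])\ge(k-1)\eta+\dim Z_k-(t+1)\rho$, whose average is \eqref{eq:L3}.

\emph{The certificate.} Put $\hat A_w=\hat B_w=0$. For $t=w-1,\dots,0$, define linear forms $\hat A_t$ and $\hat B_t$ by requiring equality in \eqref{eq:L1} and \eqref{eq:L2}. Here $k-t-1\ge1$, so each form is a nonnegative combination of $u_1,\dots,u_w$. Downward induction gives $A_t\ge\hat A_t+\epsilon$ and $B_t\ge\hat B_t$ for $t<w$. The first step uses \eqref{eq:L3} and $B_w\ge0$. Therefore
\[
\ell=\binom k2\beta-\hat A_0\ge\epsilon ,
\]
and the coefficient of $\beta$ in $\ell$ is positive.

It remains to evaluate $\ell$ at corner $c\in\{w-1,w\}$. We claim that there, for $0\le t\le w$,
\begin{align*}
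\hat B_t&=\sum_{i=t+1}^c(r-1)^{c-i}(i-t)\binom ki,\\
\hat A_t&=\sum_{i=t+1}^c(r-1)^{c-i}\left[\binom{i-t+1}2\binom k{i+1}+\binom{i-t}2\binom ki\right],
\end{align*}
with $0^0=1$. These sums vanish at $t=w$. For $t<w$, by \eqref{eq:corner}, they satisfy
\[
\hat A_t-\hat A_{t+1}-\hat B_{t+1}=\sum_{i=t+1}^c(r-1)^{c-i}(i-t)\binom k{i+1}=u_{t+1}+(r-1)\hat B_{t+1},
\]
which is equality in \eqref{eq:L1}. They also give equality in \eqref{eq:L4} term by term, because $(i+1)\binom k{i+1}=(k-i)\binom ki$. Equality in \eqref{eq:L2} follows, and the claim is proved. Finally, $\hat B_0=kb_c$ by \eqref{eq:gf}, and $2\hat A_0=(k-1)\hat B_0$. So $\ell=0$ at corner $c$.
\end{proof}

\subsection{Arbitrary Codes}

The next proof uses conditional copies of random variables \cite{ZY}. Tian \cite{Tian26} used such copies to settle the case $D=k$.

\begin{lem}\label{lem:top}
Every code satisfies $\rho-\eta\ge\epsilon$ and
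\begin{equation}\label{eq:top}
\beta-\sum_{m=1}^{k-1}r^{m-1}\bigl((m+1)\eta-m\rho\bigr)\ge r^{k-2}\epsilon .
\end{equation}
The two left sides are certificates for segment $k$ and, if $k\ge3$, for segment $k-1$.
\end{lem}
\begin{proof}
The first inequality is the average of $K\le(k-1)\alpha+H(W_j\mid W_J)$.

For $|J|=m\ge1$, $j\notin J$, and a finite random variable $Z$ jointly distributed with $W_j$, let
\[
\psi(j,J,Z)=\sum_{i\in J}H(S_{ji}\mid Z)+(m-1)I(W_j;Z).
\]
Let $v_m$ be the average of $m\beta-\inf_Z\psi(j,J,Z)$ over all $(j,J)$ with $|J|=m$. Clearly $v_1\le\beta$.

Fix $(j,J)$ with $m\le k-1$, and put $J'=J\cup\{j\}$. Split the other nodes into a set $G$ of size $k-m-1$ and a set $E$ of size $r$. For each $l\in E$, take any $Z_l$ jointly distributed with $W_l$. Generate each $Z_l$ from $W_l$, independently given the file. Put
\[
Z=(W_G,Z_E),\qquad Z'=(W_J,Z),\qquad\zeta=\sum_{l\in E}I(W_l;Z_l),\qquad h=H(W_j\mid Z').
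\]
The tuple $Z_E$ carries at most $\zeta$ of information about the file, so $H(W_{J'}\mid Z)\ge(m+1)\alpha-\rho-\zeta$. For $i\in J$, it follows that $H(W_i\mid W_{J\setminus i},Z)\ge2\alpha-\rho-\zeta-h$. Given $(W_{J\setminus i},Z)$, the messages to $i$ from $j$ and from $E$ determine the pair $(W_i,S_{ji})$. Therefore
\[
2\alpha-\rho-\zeta-h+H(S_{ji}\mid Z')\le\beta+\sum_{l\in E}H(S_{li}\mid Z_l)\qquad(i\in J).
\]
Repair of $j$ gives $h\le\sum_{l\in E}H(S_{lj}\mid Z_l)$. Add these $m+1$ inequalities and use $I(W_j;Z')\le\alpha-h$ to get
\[
\psi(j,J,Z')\le m\beta-(m+1)\alpha+m\rho+\sum_{l\in E}\psi(l,J',Z_l).
\]
Taking infima and averaging gives
\[
v_m\ge(m+1)\eta-m\rho+rv_{m+1}.
\]
For $m=k-1$, take all $Z_l$ constant instead, and replace the bound on $h$ by its exact value $r\beta-\epsilon(j,J)$. The same computation gives $v_{k-1}\ge k\eta-(k-1)\rho+\epsilon$. Chaining these bounds proves \eqref{eq:top}.

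Both left sides have a positive coefficient of $\beta$. At corners $k$, $k-1$ and $k-2$, the pair $(\eta,\rho)$ equals $(0,0)$, $(1,1)$ and $(k-1,k)$. Writing the denominator in \eqref{eq:gf} as $(1+x)-rx$ and expanding gives
\[
b_{k-1}=\sum_{m=1}^{k-1}r^{m-1},\qquad b_{k-2}=\sum_{m=1}^{k-1}r^{m-1}(k-1-m).
\]
So each left side vanishes at the required corners.
\end{proof}

The first estimate in the next proof adapts the ordered repair bound of Duursma \cite{Duu}.

\begin{lem}\label{lem:two}
For $k\ge3$, segment $2$ has a certificate for all codes.
\end{lem}
\begin{proof}
Write $S_{jJ}=(S_{ji})_{i\in J}$. Let $g(m)$ be the average of $H(S_{jJ})$ over all $j$ and all $m$-sets $J\not\ni j$, and put $G=\sum_{m<k}g(m)$. We number the nodes in any order, derive three estimates, and average each over all orders. For $j\le k$, put $S_j^-=S_{j,[j-1]}$ and $S_j^+=S_{j,[k]\setminus[j]}$.

First, for $i<k$, repair of $i$ gives
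\[
H(W_i\mid W_{[i-1]})+\sum_{j=i+1}^kH(S_{ji}\mid W_{[j-1]})\le H(W_i,S_{i+1,i},\dots,S_{ki}\mid W_{[i-1]})\le(k-i+r)\beta .
\]
Summing over $i$ gives
\[
\sum_{i<j\le k}H(S_{ji}\mid W_{[j-1]})\le\binom k2\beta-u_1-\epsilon(k,[k-1]).
\]
Also $H(S_j^-)\le I(W_j;W_{[j-1]})+\sum_{i<j}H(S_{ji}\mid W_{[j-1]})$, and these mutual informations add up to at most $\rho$. Hence
\begin{equation}\label{eq:T1}
G\le\binom k2\beta-u_2-\epsilon .
\end{equation}

Second, let $U_j$ be the tuple of messages to $j$ from $[k]\setminus j$. It is determined by $W_{[j-1]}$ and $S_1^-,\dots,S_k^-$. Hence
\[
K\le\sum_{j\le k}\bigl(H(S_j^-)+H(W_j\mid U_j,S_j^-)\bigr)=\sum_{j\le k}\bigl(H(W_j)-I(W_j;U_j\mid S_j^-)\bigr).
\]
Reversing the order of $[k]$ gives the same bound with $S_j^+$. Since $S_j^-$ and $S_j^+$ are functions of $W_j$,
\begin{align*}
I(S_j^-;S_j^+)&\ge I(S_j^-;U_j)+I(S_j^+;U_j)-I(W_j;U_j)\\
&=I(W_j;U_j)-I(W_j;U_j\mid S_j^-)-I(W_j;U_j\mid S_j^+).
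\end{align*}
Repair of $j$ gives $I(W_j;U_j)\ge H(W_j)-r\beta$. So $\sum_{j\le k}I(S_j^-;S_j^+)\ge2K-k\alpha-kr\beta=u_2$, which averages to
\begin{equation}\label{eq:T2}
kg(k-1)\le2G-u_2 .
\end{equation}

Third, $W_k$, the tuples $S_j^-$ for $j<k$, and the tuples $S_{j,[k-1]}$ for $j>k$ determine $W_1,\dots,W_{k-1}$ in turn. Hence
\begin{equation}\label{eq:T3}
K\le\alpha+G+(r-1)g(k-1).
\end{equation}

Substitute \eqref{eq:T2} and then \eqref{eq:T1} into \eqref{eq:T3}, and use $K-\alpha=(k-1)(\eta+r\beta)-\rho$. Since $\epsilon\ge0$, this gives
\[
\binom{k-1}2\beta-\Bigl(1+\frac{3(r-1)}k\Bigr)u_2-(k-1)\eta+\rho\ \ge\ \epsilon .
\]
The left side has a positive coefficient of $\beta$. It vanishes at corners $1$ and $2$, by \eqref{eq:corner} together with $b_1=1$ and $b_2=k+r-2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:conv}.

\subsection{Meeting the Cut-Set Bound for All $d$}

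\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We have $a_{k-1}=rb_{k-1}+1=1+r+\dots+r^{k-1}$ and $K_{k-1}=ka_{k-1}-1$. So \eqref{eq:range} says that $(K,\alpha)$ lies on segment $k$. There $\eta=\rho$, so space-sharing the codes of Theorem~\ref{thm:code} gives $K=(k-1)\alpha+(d-k+1)\beta_d$ for every $d$. This is at least the right side of \eqref{eq:cut}, so equality holds in \eqref{eq:cut}.

Conversely, suppose that equality holds for $D$ and for some $d<D$. We may assume $K<k\alpha$. For either number of helpers, the $i$th term of \eqref{eq:cut} bounds $H(W_{i+1}\mid W_{[i]})$. Hence, as in \cite{Agg}, every achievable tuple satisfies
\[
K\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta_d,(D-i)\beta_D\}.
\]
The two cut-set sums must therefore agree term by term.

Put $s=d-k+1$. The last terms are less than $\alpha$, so $s\beta_d=r\beta_D=y$ for some $y>0$. The preceding terms are $\min\{\alpha,y+y/s\}$ and $\min\{\alpha,y+y/r\}$. As $s\ne r$, they agree only if both equal $\alpha$. Thus $K=(k-1)\alpha+r\beta_D$, that is, $\eta=\rho$. Now \eqref{eq:top} gives $\beta_D\ge(1+r+\dots+r^{k-2})\rho$. Therefore
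\[
\alpha=r\beta_D+\rho\ge(1+r+\dots+r^{k-1})(k\alpha-K),
\]
which is \eqref{eq:range}.
\end{proof}

\appendix[Dimension of the Graded Parts of $\cA$]

Let $p_0(z)=\sum_{t\le\gamma}e_tz^t$. In characteristic $2$, the relations on the central generators give $p(z)^2=p_0(z)^2$. The coefficient of $z^{2\gamma}$ shows that $e^2=0$. It also follows that $\cA=\mathcal B\otimes\Lambda$. Here $\Lambda$ has generating function $(1+x)^{k-1}$, and $\mathcal B$ is the free algebra on $e_0,\dots,e_\gamma$ modulo the coefficients of $p_0(z)^2$. (This $\mathcal B$ is the quadratic dual of the coordinate ring of a rational normal curve, and the count below is standard.)

\begin{lem}
$\sum_t(\dim\mathcal B_t)\,x^t=(1+x)^2/(1-(\gamma-1)x)$. Consequently \eqref{eq:hilb} holds.
\end{lem}
\begin{proof}
A linear functional $\varphi$ on the degree-$t$ part of the free algebra corresponds to the polynomial
\[
f(z_1,\dots,z_t)=\varphi\bigl(p_0(z_1)\cdots p_0(z_t)\bigr).
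\]
Every polynomial of degree at most $\gamma$ in each variable arises from exactly one $\varphi$. The functional vanishes on the ideal of relations if and only if $f$ becomes zero under each substitution $z_{i+1}=z_i$. This means that $\prod_{i<t}(z_i-z_{i+1})$ divides $f$.

For $t\ge2$, the quotient is an arbitrary polynomial of degree less than $\gamma$ in $z_1$ and $z_t$, and of degree less than $\gamma-1$ in each other variable. So $\dim\mathcal B_t=\gamma^2(\gamma-1)^{t-2}$. Together with $\dim\mathcal B_0=1$ and $\dim\mathcal B_1=\gamma+1$, this gives the stated series.
\end{proof}

\end{document}
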